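\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quadratic and superquadratic complexity\\ for the outer billiard outside regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the language of the outer billiard outside the regular $k$-gon for every $k$, and we show that its complexity satisfies $p(n)/n^2\to C_k\in(0,+\infty]$. The limit is finite for the octagon and the dodecagon. It is infinite for all $k$ in an arithmetic progression, so the complexity of a regular polygon is not always quadratic.
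\end{abstract}

\tableofcontents

\section{Introduction}
The outer billiard map of a convex polygon moves a point of the exterior by a half-turn about a vertex. For a regular polygon all orbits are bounded \cite{VS,Ko,GS}, but their fine structure is known in few cases. Tabachnikov \cite{Ta} analyzed the pentagon. The octagon was studied by Schwartz \cite{Sc} and by Rukhovich \cite{Ru}, who also treated the dodecagon with a computer. Aperiodic orbits exist whenever the number $k$ of sides is not $3$, $4$ or $6$, see \cite{BKRT}.

Let $p(n)$ be the number of sequences of $n$ vertices that an orbit can use. Gutkin and Tabachnikov \cite{GT} bounded $p(n)$ from below by a linear function and from above by a polynomial. Bédaride and Cassaigne \cite{BC} found the language for $k=3,4,5,6,10$, and proved $p(n)\sim C_kn^2$ in these five cases. The natural question is whether this law holds for every regular polygon.

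We answer this question in the negative. We first prove, for every $k$, that $p(n)/n^2$ tends to the sum of a series with positive terms. The series converges for $k=8$ and $k=12$, which completes the cases where $\cos(2\pi/k)$ has degree at most two. Then we show that it diverges for a set of $k$ of positive lower density.

\section{Overview of the paper}
Sections \ref{secdef} and \ref{secsimp} contain the definitions. Earlier work is recalled in Section \ref{secback}, and the results are stated in Section \ref{secres}. Sections \ref{seclang} and \ref{seccomp} deal with an arbitrary regular polygon, and Section \ref{secind} with the octagon and the dodecagon.

The last three sections construct the superquadratic examples. In Section \ref{secslip} we obtain a translation of a two-dimensional torus from a product of slips along lines, in a way that survives small errors. In Section \ref{seccirc} we realize this product by a stack of mirrors. In Section \ref{secfin} we find this stack in the outer billiard.

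\section{Outer billiard and symbolic dynamics}\label{secdef}
\subsection{Coding}
Let $P\subset\C$ be the polygon whose vertices are the $k$-th roots of unity. For $z\notin P$, let $A$ be the vertex such that $P\setminus\{A\}$ is strictly on the left of the ray from $z$ through $A$. The outer billiard map is $Tz=2A-z$. It is defined on $k$ disjoint open cones, one for each vertex.

Number the vertices counterclockwise and code an orbit by the sequence $(u_j)$ of the vertices it uses. The finite factors of these sequences form the language $L$. The factors of the sequences $(u_{j+1}-u_j \bmod k)$ form a language $L'$ on the alphabet $\{1,\dots,h\}$, where $h=\lfloor (k+1)/2\rfloor$. Let $p(n)$ and $p'(n)$ be the numbers of words of length $n$ in $L$ and $L'$. By rotational symmetry,
$$p(n)=k\,p'(n-1).$$
The points with a given finite coding form an open set. We therefore ignore countable unions of lines throughout.

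\subsection{Bispecial words}
For a word $v$ of a language, let $m_l(v)$, $m_r(v)$, $m_b(v)$ count its extensions $av$, $vb$, $avb$ by letters. The index of $v$ is $i(v)=m_b(v)-m_l(v)-m_r(v)+1$. It vanishes unless $v$ is bispecial, that is $m_l(v),m_r(v)\ge2$.

\begin{lemma}[Cassaigne \cite{Ca}]\label{cass}
If $f$ is the complexity of a factorial and extendable language, then $f(n+2)-2f(n+1)+f(n)=\sum_{|v|=n}i(v)$.
\end{lemma}

We write $v^\infty$ for the periodic word with period $v$.

\section{Simplification of the problem}\label{secsimp}
Put $N=k$ if $k$ is even and $N=2k$ if $k$ is odd. Let $\theta=2\pi/N$ and $\lambda=2\cos\theta$.

\begin{definition}
A finite or bi-infinite sequence of integers $(m_l)$ is admissible if there are numbers $x_l\in(-\frac12,\frac12)$ such that
\begin{equation}\label{rec}
x_{l+1}-\lambda x_l+x_{l-1}=m_l-m_{l-1}
\end{equation}
whenever the right side is defined. We denote by $q(t)$ the number of admissible words $m_1\dots m_t$ with $m_1=0$.
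\end{definition}

Admissibility is preserved by adding a constant, by a change of sign and by reversal. A finite admissible word extends to a bi-infinite one: choose a generic solution and continue \eqref{rec} modulo $1$. In particular $q$ is nondecreasing.

\begin{lemma}\label{two}
A nonconstant admissible sequence takes exactly two values, which are consecutive. Its runs of equal terms have length at most $N/2-2$.
\end{lemma}
\begin{proof}
By \eqref{rec}, $|m_l-m_{l-1}|\le1$. By symmetry it is enough to consider $m_0=1$ and $m_1=\dots=m_r=0$. Let $(y_l)$ solve $y_{l+1}+y_{l-1}=\lambda y_l$, with $y_l=x_l$ for $1\le l\le r+1$. Then $y_0=x_0+1>\frac12$ and $y_{N/2}=-y_0<-\frac12$. Thus $r+2\le N/2$.

Suppose that $m_{r+1}=-1$. Then $y_{r+2}=x_{r+2}+1>\frac12$, so $r+2<N/2$ and
$$y_1\sin(r+2)\theta=y_0\sin(r+1)\theta+y_{r+2}\sin\theta>\tfrac12\sin(r+2)\theta>0 .$$
This contradicts $y_1<\frac12$. Hence the nonzero differences alternate in sign.
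\end{proof}

Replace each nonconstant admissible bi-infinite sequence by the sequence of the lengths of its runs. We denote the resulting language by $\mathcal R_N$.

\section{Background}\label{secback}
Let $\phi$ be the Euler function. We know of no estimates of $p$ for regular polygons sharper than the following two.

\begin{theorem}[\cite{GT}]
For each $k$ there are $a,b>0$ with $an\le p(n)\le bn^{\phi(k)+2}$.
\end{theorem}
\begin{theorem}[\cite{BC}]
For $k=3,4,5,6,10$ there is a constant $0<C_k<\infty$ such that $p(n)\sim C_kn^2$. In particular $C_3=5/8$, $C_4=1$ and $C_6=5/2$.
\end{theorem}

Several of our tools come from earlier work. Equation \eqref{rec} is the digital filter map of Chua and Lin \cite{CL}. Hughes \cite{Hu} observed that, for even $k$, its singular set reproduces that of the outer billiard. Following an orbit from one side direction to the next is the method of \cite{VS,Ko,GS}, and Lemma \ref{two} is a form of their invariant rings. The use of induction and of bispecial words follows \cite{Ta,BC}.

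Self-similarity is known for $N=8$ \cite{AKT,Sc,BK} and for $N=12$ \cite{Ru}. We prove the versions we need by hand. The slow motion near a quarter turn, used in Section \ref{secfin}, was studied for a related map in \cite{LV}.

\section{Results}\label{secres}
\subsection{Languages}
\begin{definition}
The blocks, and their images in $\{1,\dots,h\}^*$, are the following words, where $m\ge1$.
\begin{itemize}
\item For $k$ even, $m\,0^r\mapsto h^{m-1}\,(h-1-r)$, with $r\ge0$.
\item For $k$ odd, $m\mapsto (h-1)\,\big(h\,(h-1)\big)^{m-1}$ and $1(01)^r\mapsto(h-1-r)$, with $r\ge1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thlang}
For every $k\ge3$, the language $L'$ is the set of factors of the images of those admissible sequences which are bi-infinite concatenations of blocks.
\end{theorem}

Put $v_e=212131\,(41)^e4\,131212$ and $s=1112111$, and define two substitutions
$$\sigma_8:\begin{cases}1\to21\\2\to21111\end{cases}\qquad
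\sigma_{12}:\begin{cases}1\to v_11^8\\2\to v_1sv_11^8\\3\to21^321^8\\4\to2(1^32)^61^8.\end{cases}$$

\begin{theorem}\label{thsub}
For $N=8$ and $N=12$, the language $\mathcal R_N$ is the set of factors of the words $\sigma_N^n(z)^\infty$ with $n\ge0$ and $z\in Z_N$, where
$$Z_8=\{1\},\qquad Z_{12}=\{1,\ 12,\ 13,\ 14,\ 2111,\ v_8s,\ v_3sv_1s\}.$$
\end{theorem}

\subsection{Complexity}
\begin{theorem}\label{thcomp}
For every $k\ge3$ we have
$$\lim_{n\to\infty}\frac{p(n)}{n^2}=C_k:=\frac{k^2}{N}\sum_{t\ge1}\frac{q(t)}{t(t+1)(t+2)}\in(0,+\infty].$$
In particular $C_{2k}=4C_k$ for odd $k$. Moreover:
\begin{itemize}
\item If $\phi(k)\le4$, then $C_k$ is finite. For the octagon,
$$C_8=6+8\sum_{n\ge0}\Big(\frac1{3^n+2}-\frac1{2\cdot3^n+2}\Big)\approx7.80 .$$
\item If $\phi(k)\ge6$, then $p(n)=O(n^{\phi(k)/2})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thsuper}
There is an infinite arithmetic progression of integers $k$ for each of which $p(n)\ge c_k\,n^2\log n$ with some $c_k>0$. For these polygons $C_k=+\infty$.
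\end{theorem}

\begin{remark}
We do not determine all the $k$ with $C_k<\infty$; the heptagon remains open. Nor do we find the exact order of growth in Theorem \ref{thsuper}.
\end{remark}

\section{Proof of Theorem \ref{thlang}}\label{seclang}
Let $z_{j+1}=2A_j-z_j$ be a bi-infinite orbit. Put $y_j=(-1)^{j+1}z_j$ and $w_j=(-1)^j(A_j-z_j)$. The vertices of $P$ and $-P$ are the points $c_l=e^{-il\theta}$. Write $(-1)^jA_j=c_{i_j}$, where the integers $i_j$ are chosen so that a letter $v$ of $L'$ gives $i_{j+1}-i_j=N/2-vN/k$. Then
\begin{equation}\label{yw}
w_j=y_j+c_{i_j},\qquad y_{j+1}=w_j+c_{i_j}.
\end{equation}
The vectors $w_{j-1}$ and $w_j$ are parallel to the two tangents from $z_j$ to $P$. So $w_j$ turns clockwise, and we have:

\smallskip
$(*)$ \emph{A line through $y_j$ whose direction is strictly between $w_{j-1}$ and $w_j$ meets the interior of $(-1)^{j+1}P$.}
\smallskip

Let $e_l=ic_le^{i\theta/2}$ if $k$ is even, and $e_l=ic_l$ if $k$ is odd. Let $f_l(w)$ be a positive multiple of $\det(w,e_l)$, the factor being independent of $l$. Then $f_{l+1}+f_{l-1}=\lambda f_l$.

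\subsection{Even case}
Normalize by $f_l(c_l)=f_{l+1}(c_l)=\frac12$, so that $|f_l|\le\frac12$ on $P$. A solution of \eqref{yw} comes from an orbit if and only if $f_l(w_j)>0>f_{l+1}(w_j)$ for $l=i_j$ and all $j$.

Let $m_l$ be the number of $j$ with $i_j=l$. It is finite, and the coding of the orbit is the image of $(m_l)$. Put $Y_l=y_j$ where $i_{j-1}<l\le i_j$, and $x_l=f_l(Y_l)$. By $(*)$, $|x_l|<\frac12$. Since $Y_{l+1}=Y_l+2m_lc_l$, we have
$$f_{l+1}(Y_l)=x_{l+1}-m_l,\qquad f_{l-1}(Y_l)=x_{l-1}+m_{l-1}.$$
Adding these gives \eqref{rec}.

Conversely, take an admissible concatenation of blocks. The same formulas define points $Y_l$ with $Y_{l+1}=Y_l+2m_lc_l$. For $0\le a<m_l$, the vector $w=Y_l+(2a+1)c_l$ satisfies
$$f_l(w)=x_l+a+\tfrac12>0>x_{l+1}-m_l+a+\tfrac12=f_{l+1}(w).$$
So we obtain an orbit.

\subsection{Odd case}
Now $c_l$ is a vertex of $(-1)^lP$, and the condition for an orbit is $f_{l-1}(w_j)>0>f_{l+1}(w_j)$ for $l=i_j$. Put $V_l=c_l+c_{l+1}$ and normalize by $f_l(V_l)=f_{l+1}(V_l)=\frac12$.

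Suppose that $i_j=l+1$ and $i_{j+1}=l$. Then $w=w_{j+1}+V_l=w_j+2V_l$ has $f_l(w)>1$ and $f_{l+1}(w)<\frac12$, hence $f_{l+2}(w)<0$. Thus $i_{j+2}=l+1$, and symmetrically $i_{j-1}=l$.

Call $j$ direct if $i_{j-1}<i_j<i_{j+1}$. Between two consecutive direct times there are two possibilities.
\begin{itemize}
\item The index alternates $l,l+1,l,\dots,l+1$ for $2m-1$ steps. We put $m_l=m$.
\item It jumps from $l$ to $l+2r+1$, with $r\ge1$. We put $m_l\dots m_{l+2r}=1(01)^r$.
\end{itemize}
Again the coding is the image of $(m_l)$. Define $Y_l$ by $Y_{i_j}=w_j$ at direct times and $Y_{l+1}=Y_l+(2m_l-1)V_l$; this is consistent with \eqref{yw}. With $x_l=f_l(Y_l)$ we get
\begin{equation}\label{odd}
f_{l+1}(Y_l)=x_{l+1}-m_l+\tfrac12,\qquad f_{l-1}(Y_l)=x_{l-1}+m_{l-1}-\tfrac12,
\end{equation}
and \eqref{rec} follows.

It remains to bound $x_l$. Either $Y_l$ is parallel to $e_l$ and $x_l=0$, or $e_l$ lies strictly between $w_{j-1}$ and $w_j$ for a step in which $Y_l=y_j\mp c_l$. Here the upper sign holds when $l\equiv i_{j-1}\pmod2$, that is when $c_l$ is a vertex of $(-1)^{j+1}P$; otherwise $-c_l$ is a vertex. The form $f_l$ is extremal on $(-1)^{j+1}P$ at this vertex, and its range on this polygon has length $\frac12$. So $(*)$ gives $|x_l|<\frac12$.

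Conversely, an admissible concatenation of blocks defines $Y_l$, $i_j$ and $w_j$ by the same formulas. At a direct time of index $l$ we have $m_{l-1},m_l\ge1$, and \eqref{odd} is the required condition. The other vectors are $w=Y_l+aV_l$ with $1\le a\le2m_l-2$. They satisfy $f_l(w)>0>f_{l+1}(w)$, which implies the condition for both indices $l$ and $l+1$. \qed

\section{Computation of the complexity}\label{seccomp}
In this section the constants may depend on $k$.

\subsection{Existence of the limit}
\begin{proposition}\label{count}
As $n\to\infty$,
$$\frac{p'(n)}{n^2}=(1+o(1))\frac kN\sum_{t\le n^{1/3}}\frac{q(t)}{t(t+1)(t+2)}+r_n,$$
where $0\le r_n\le C\sum_{n^{1/3}<t\le4Nn}q(t)/t^3$.
\end{proposition}
\begin{proof}
By Lemma \ref{two}, each sequence of Theorem \ref{thlang} has its values in some $\{M,M+1\}$, where $M\ge0$ is its minimum. Put $e=N/k$.

If $M\ge1$, the blocks are the single terms $m_l$, and their images have length $em_l-e+1$. Whether two consecutive letters belong to the same block can be read on these letters. There are $O(n)$ words of length $n$ with at most one boundary between blocks.

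Consider the words with $t+1$ boundaries, where $1\le t\le n^{1/3}$. Such a word consists of $t$ complete blocks $m_1\dots m_t$, preceded by $a$ letters and followed by $b$ letters. Put $\ell=em_1$. The two adjacent blocks have length $\ell+O(1)$, and $a+b=n-t\ell+O(t)$. The blocks $m_1\dots m_t$ and the number $a$ determine the word, up to $O(1)$ exceptions. So an admissible word $m_1\dots m_t$ gives
$$\max\big(0,\ \ell-|n-(t+1)\ell|\big)+O(t)$$
words, and it gives none unless $\ell$ is within $O(1)$ of $[\frac n{t+2},\frac nt]$. Summing over the translates of a fixed admissible word, we get
$$\frac{n^2}{e\,t(t+1)(t+2)}+O(n/t).$$
There are $q(t)$ classes of translates, and the relative error is $O(n^{-1/3})$. This gives the main term.

The other words come from sequences with $M\le n^{2/3}$. For $M\ge1$ a word meets at most $n/M+2$ blocks, so there are $O(Mq(\lfloor3n/M\rfloor))$ of them. For $M=0$ there are at most $2q(Nn+1)$. Since $q$ is nondecreasing, comparison with an integral and the change of variable $t=3n/M$ give the bound on $r_n$.
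\end{proof}

If the series converges, then $r_n\to0$. If it diverges, the main term tends to infinity. This proves the formula of Theorem \ref{thcomp}. For example, $q\equiv1$ for $N=4$, and $q(t)=3$ for $N=6$ and $t\ge2$. We recover the values of $C_3$, $C_4$ and $C_6$ found in \cite{BC}.

\subsection{Upper bound}
\begin{lemma}
Let $d=\phi(k)/2$ be the degree of $\lambda$. Then $q(t)=O(t^d)$.
\end{lemma}
\begin{proof}
For each word counted by $q(t)$, the possible pairs $(x_t,x_{t+1})$ form an open convex set, and these sets are disjoint. A word has at most three right extensions. It has only one unless its set meets one of the two lines $\lambda x_{t+1}-x_t=\pm\frac12$.

On such a line we have $x_l=Ux_{t+1}+V$. Here $U$ is one of the finitely many numbers $\sin j\theta/\sin\theta$, and $V\in\frac12\Z[\lambda]$. All the conjugates of $V$ are $O(t)$, because the conjugates of the homogeneous recurrence have period $N$. At an endpoint of the interval cut out by a word, some $x_l$ with $U\neq0$ equals $\pm\frac12$.

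Thus the length of this interval is a nonzero element of $\mathbb Q(\lambda)$ with bounded denominator and with conjugates $O(t)$. Taking the norm, we see that this length is at least $ct^{1-d}$. Hence $q(t+1)-q(t)=O(t^{d-1})$.
\end{proof}

For $d\ge3$, Proposition \ref{count} now gives $p(n)=O(n^d)$. In view of \cite{BC}, only the cases $k=8,12$ of Theorem \ref{thcomp} remain.

\section{Induction for the octagon and the dodecagon}\label{secind}
\subsection{A map on a triangle}
Consider a regular $N$-gon whose side $l\in\Z/N\Z$ has outer normal $e^{il\theta}$. The lines of its sides cut its exterior into cells. We denote by $[a,b]$ the cell lying beyond exactly the sides $a,a+1,\dots,b$, and we write $[a]=[a,a]$. The symmetries of the polygon act on the cells through the indices. Each cell is preserved by the reflection $l\mapsto a+b-l$.

View the solution $(y_l)$ in the proof of Lemma \ref{two} as a point of the plane, $y_l$ being its scalar product with $e^{il\theta}$. The possible points at the beginning of a run fill the isosceles triangle
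$$\Delta=\{y_0>\tfrac12,\ y_1<\tfrac12,\ y_2>-\tfrac12\}.$$
Its outer normals have indices $N/2$, $1$ and $N/2+2$. The run has length $r$ when $y_{r+2}<-\frac12<y_{r+1}$. This defines the cell $P_r=[r+2-N/2,0]$ of the polygon $\{y_l<\frac12\text{ for all }l\}$.

After a change of sign, the next run begins with $(y_0,y_1,y_2)$ equal to $(1-y_r,-y_{r+1},-y_{r+2}-1)$. So $\mathcal R_N$ is the language of the map equal to $\rho R_r$ on $P_r$, where $R_r$ and $\rho$ are the reflections preserving $P_r$ and $\Delta$. We follow an orbit one reflection at a time, and we write the letter $r$ each time $R_r$ is used.

Let $W_r=\bigcup_{j\ge r}P_j$. It is a triangle, $R_r$ is the reflection in one of its bisectors, and $P_r=W_r\cap R_rW_r$. Let $\Omega_r$ be the regular $N$-gon, with the above normals, circumscribed about the incircle of $W_r$. The sides of $W_r$ and $P_r$ lie on side lines of $\Omega_r$.

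\subsection{Octagon}
We use the cells of $\Omega_1$. We have $P_2=[2,3]\cup[3]$, while $\rho:l\mapsto2-l$ and $\rho R_1:l\mapsto l+3$. Applying $\rho$ and then $\rho R_1$ repeatedly gives
$$[2,3]\to[7,0]\to[2,3],\qquad[3]\to[7]\to[2]\to[5]\to[0]\to[3].$$
Thus each of these two cells comes back reflected, with the words $1$ and $1111$. The rest of $\Delta$ is $\Omega_1$, which has coding $1^\infty$. The triangle $[2,3]\cup[3]$ with its two cells is similar to $\Delta=P_1\cup P_2$. So the induced map on $P_2$ is conjugate to the initial map, with return words $\sigma_8(1)$ and $\sigma_8(2)$.

\subsection{Dodecagon}
The triangle $W_r$ has normals $1,6,r+7$, and $W_{r+1}$ is the part of $W_r$ beyond the side $r+2$ of $\Omega_r$. On $\Omega_r$ we have $R_r:l\mapsto r+8-l$. Let $\beta$ be the reflection in the bisector of the common angle of the triangles $W_r$. It acts on every $\Omega_r$ by $l\mapsto7-l$.

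\subsubsection*{Step one: induction on $W_2$}
In the cells of $\Omega_1$ we have $\rho:l\mapsto2-l$ and $\rho R_1:l\mapsto l+5$. The triangle $W_2$ is the union of the kite $W_2\cap\beta W_2$ and of the triangle $E=[2,3]\cup[3]$. Apply $\rho$ and then $\rho R_1$ repeatedly. The kite comes back by $\rho R_1\rho=\beta$, and
$$[2,3]\to[11,0]\to[4,5]\to[9,10]\to[2,3],$$
$$[3]\to[11]\to[4]\to[9]\to[2]\to[7]\to[0]\to[5]\to[10]\to[3].$$
The three pieces come back reflected, with the words $1^e$ for $e=1,3,8$. We call this the standard partition of a triangle with angles $\pi/6,\pi/3,\pi/2$. The rest of $\Delta$ is $\Omega_1$, with coding $1^\infty$.

\subsubsection*{Step two: induction on $E$}
In the cells of $\Omega_2$, the triangle $E$ is the union of $[10,0]$, which is preserved by $R_2$, and of $F=[10]\cup[10,11]$. The reflections $R_2,\beta,R_2,\beta$ give
$$F\to[0]\cup[11,0]\to[7]\cup[7,8]\to[3]\cup[2,3]\to[4]\cup[4,5]=W_3\setminus\beta W_3.$$
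In the cells of $\Omega_3$, the reflections $R_3,\beta$ continue with
$$[9]\cup[8,9]\cup[7,9]\to[2]\cup[2,3]\cup[2,4]\to[5]\cup[4,5]\cup[3,5]=W_4\setminus\beta W_4.$$
Now $(W_4,R_4,\beta)$ is similar to $(\Delta,\rho,R_1)$. By step one, the pieces of the standard partition of $W_4\setminus\beta W_4$ come back reflected, with the words $(41)^e4$. They then retrace the path to $F$. So the pieces of the standard partition of $F$ come back reflected, with the words $v_e$.

Two invariant regions have not been visited. The first consists of $\Omega_2$ and its cells $[2],[5],[8],[11]$, with coding $(12)^\infty$. The second consists of $\Omega_3$ and its cells with indices in $\{3,4\}$, $\{7,8\}$ or $\{11,0\}$, with coding $(13)^\infty$. There is also $\Omega_4$, with coding $(14)^\infty$.

\subsubsection*{Step three: return to the initial map}
Identify $E$ with $W_2$ by a similarity, and use the cells of $\Omega_2$. By the preceding steps, the following two involutions alternate on $E$.
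\begin{itemize}
\item The first reflects $\Delta'=[2,5]\cup[2,4]\cup[2,3]\cup[2]$, with the word $1^8$. It acts elsewhere by $l\mapsto3-l$, with the word $1^3$.
\item The second acts by $l\mapsto7-l$ on the cells containing the indices $3$ and $4$, with the word $v_1$. It reflects $[4,5]$ and $[4]$, with the words $v_3$ and $v_8$. It acts elsewhere by $l\mapsto10-l$, with the word $2$.
\end{itemize}
Start from $\Delta'$ with the second involution. In each path below, the last cell is reflected into itself and the path is then retraced:
$$[2,5];\qquad[2,4]\to[3,5]\to[10,0];\qquad[2,3]\to[7,8];$$
$$[2]\to[8]\to[7]\to[3]\to[0]\to[10]\to[5].$$
The triangle $\Delta'$ with its four cells is similar to $\Delta=P_1\cup\dots\cup P_4$. So the induced map on $\Delta'$ is conjugate to the initial map, with return words $\sigma_{12}(1),\dots,\sigma_{12}(4)$.

The remaining cells form three invariant sets:
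$$\Omega_2,\qquad[4]\cup[11],\qquad[4,5]\cup[10,11]\cup[11,0]\cup[3,4].$$
Their codings have the periods $2111$, $v_8s$ and $v_3sv_1s$.

\subsection{Proof of Theorem \ref{thsub}}
Write $\sigma=\sigma_N$. We have shown that $\mathcal R_N$ consists of the factors of the words $z^\infty$, $z\in Z_N$, and of the factors of $\sigma(\mathcal R_N)$. The substitution is primitive.

Given $t$, let $n$ be minimal with $|\sigma^n(a)|\ge t$ for all letters $a$. A word of length $t$ of $\mathcal R_N$ is a factor of some $\sigma^j(z)^\infty$ with $j<n$, or of some $\sigma^n(ab)$ with $ab\in\mathcal R_N$. Every image of a letter begins with $2$ and ends with $1$, so $ab$ occurs in some $z^\infty$ or $\sigma(z)^\infty$. This proves the theorem. \qed

By the Perron--Frobenius theorem, the lengths of the words $\sigma^j(z)$ and $\sigma^n(ab)$ just used have sum $O(t)$. Hence $q(t)=O(t)$, and $C_8$, $C_{12}$ are finite.

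\subsection{Bispecial words of the octagon}
In $\mathcal R_8$, two consecutive letters $2$ are separated by $1$ or $1111$. Among the words $1^j$, the only nonzero indices are $i(1)=1$ and $i(1111)=-1$. A bispecial word containing $2$ begins with $12$ and ends with $21$. So it equals $\hat\sigma(v)=1\sigma_8(v)21$ for a word $v$ with the same index.

Let $\|v\|$ be the sum of the letters of $v$. Then $\|\hat\sigma(v)\|+2=3(\|v\|+2)$. Thus, for each $n\ge1$, there is one word of index $1$ with $\|v\|=3^n-2$ and one word of index $-1$ with $\|v\|=2\cdot3^n-2$. All other indices vanish.

The nonzero sequences $(|m_l-m_{l-1}|)$ are obtained from the run lengths by $\mu:1\to1$, $2\to01$. If $f$ is the complexity of their language, then $q(t)=2f(t-1)+1$ for $t\ge3$. Their nonempty bispecial words are the words $1\mu(v)$ with $v$ bispecial, of length $1+\|v\|$ and of index $i(v)$. Also $q(1),\dots,q(4)=1,3,7,9$.

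Put $q(0)=q(-1)=0$ and $b(t)=q(t)-2q(t-1)+q(t-2)$. By Lemma \ref{cass}, the nonzero values of $b$ are
$$b(1)=b(2)=1,\qquad b(3^n+2)=2,\qquad b(2\cdot3^n+2)=-2\qquad(n\ge0).$$
Two summations by parts give $C_8=4\sum_tb(t)/t$. This ends the proof of Theorem \ref{thcomp}. \qed

\section{Products of slips}\label{secslip}
From now on we put
$$\alpha=2\pi/25,\qquad\gamma=2\alpha,\qquad\omega=e^{i\alpha},\qquad\Gamma=\{\omega^j:j\in\Z\}.$$

\begin{definition}
The slip along an oriented line with direction $e\in\Gamma$ translates the left half-plane by $e$ and fixes the right half-plane.
\end{definition}

We say that compact convex sets are separated if their images under $z\mapsto\Im(z/\omega)$ are disjoint.

\begin{lemma}\label{move}
Let $Z_1,\dots,Z_r$ be separated, and let $c_j\in\Z[\omega]$ be such that the sets $Z_j+c_j$ are separated. There is a product of slips which translates each $Z_j$ by $c_j$, and whose lines miss the successive images of the sets.
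\end{lemma}
\begin{proof}
Slips along distant lines translate all the sets together. Since $-1=\omega+\dots+\omega^{24}$, they give all common translations by $\Z[\omega]$. Hence we may also use slips with directions in $-\Gamma$.

Suppose that a line with direction $e\in\pm\Gamma$ misses the sets. The sets on its left can be moved by $e$. They can also be moved by $-e$. Indeed, put $e'=e/\omega$ and move them successively by
$$ne,\quad ne',\quad-2ne,\quad-ne',\quad(n-1)e.$$
For $n$ large, each of these five moves has a line in its own direction with the moving sets on the left and the others on the right. Using two parallel lines, we deduce that a set which is alone in a strip parallel to $e$ can be moved by $\pm e$.

Now take $n$ large. Move each $Z_j$ by $nj\omega$, and then by $2nj$. The vector $2+\omega$ has argument in $(0,\pi/25)$, so it is parallel to no element of $\Gamma$. Hence each set is now alone in a wide strip in every direction of $\Gamma$, and we can move it by $c_j$. Finally move it by $-2nj$ and by $-nj\omega$.
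\end{proof}

For $a,b>0$, let $\varrho$ be the rotation of $[-a,b]$ given by $\varrho(x)=x+b$ for $x<0$ and $\varrho(x)=x-a$ for $x>0$. Let $M_0z=-\omega^4\bar z$ and $M_1z=-\omega^3\bar z$, so that $M_0M_1z=\omega z$.

\begin{proposition}\label{torus}
There are $a,b>0$ with $a/b$ irrational, and a product of slips $E=Q_m\cdots Q_1$, with the following property. Put $\Theta=M_0E^{-1}M_1E$. On a translate of
$$\Omega=\{x+y\omega:-a\le x,y\le b\},$$
the map $\Theta^{75}$ is $(x,y)\mapsto(\varrho x,\varrho y)$. During these steps the line of $Q_1$ separates $y<0$ from $y>0$, and later $x<0$ from $x>0$.

This remains true when the lines of the slips and the axes of $M_0,M_1$ undergo small independent translations.
\end{proposition}
\begin{proof}
Let $Q=Q_1$ be the slip along $\R$ with direction $1$. Take a large integer $\Lambda$, then small $a,b\in\Z[\omega]\cap\R$ with irrational ratio.

We first prescribe, for each $t$ modulo $75$, a set $B_t$ made of one or two parallelograms. For $0\le t<75$, put $p_t=\Lambda^{t+1}$ if $t\in\{0,25,49,74\}$, and $p_t=\Lambda^{t+1}-\omega$ otherwise. Let $\Omega^\pm$ be the parts $\pm y\ge0$ of $\Omega$.
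\begin{itemize}
\item $B_0=p_0+\Omega$. The slip $Q$ cuts it into two parts.
\item $B_{25}$ consists of $p_{25}+\Omega^-+a\omega$ and $p_{25}+1+\Omega^+-b\omega$. The slip $Q$ glues them into a translate of $\Omega$, in which $y$ has been replaced by $\varrho y$.
\item $B_{49}=p_{49}+\omega^{-1}\Omega$. The slip $Q$ cuts it along $x=0$.
\item $B_{74}$ consists of these two parts, placed in the same way near $p_{74}$ and $p_{74}+1$. The slip $Q$ glues them in the opposite order, which replaces $x$ by $\varrho x$.
\item At the other times, $B_t$ consists of the one or two current parts, multiplied by $\omega^t$ and translated by $p_t$ and $p_t+1$. They are fixed by $Q$.
\end{itemize}
Each parallelogram $\Pi$ of $QB_t$ has a successor $\Pi'=\omega\Pi+c$ in $B_{t+1}$, with $c\in\Z[\omega]$. Then $M_0\Pi'=M_1\Pi+M_0c$.

For real $p$, the function $\Im(z/\omega)$ takes the values $-p\sin\alpha$, $-p\sin2\alpha$, $-p\sin3\alpha$ at the points $p$, $M_1p$, $M_0p$. So the sets $\Pi$ and $M_0\Pi'$ are all separated, and so are the sets $\Pi$ and $M_1\Pi$. Lemma \ref{move} gives a product $G$ which fixes each $\Pi$ and translates each $M_0\Pi'$ onto $M_1\Pi$.

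Put $E=GQ$. The sets $M_0\Pi'$ lie in the open lower half-plane, so $\Theta z=\omega Qz+c$ when $Qz\in\Pi$. Thus $\Theta$ follows the prescribed cycle.

Now translate the lines and the axes slightly, and take the intersection of the axes as the origin. Then $M_0$, $M_1$ and all the translation vectors are unchanged. The line of $Q$ becomes $\Im z=\delta$. Choose $\xi$ with $\Im\xi=\Im(\xi/\omega)=\delta$, and replace $B_t$ by $B_t+\omega^t\xi$. The two cuts and the two gluings again take place exactly on the line of $Q$. At all other stages the sets were at positive distance from the lines, so they stay on the same sides.
\end{proof}

\section{Circuits}\label{seccirc}
\subsection{Definition}
\begin{definition}
A gate has an apex $X\in\C$ and a direction $u\in\Gamma$. With $\psi=\arg((z-X)/u)$, it defines three sectors
$$C=\{|\psi|<\gamma\},\qquad K=\{\gamma-\pi<\psi<-\gamma\},\qquad K'=\{\gamma<\psi<\pi-\gamma\}.$$
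Its mirror is the line $X+iu\R$. The reflection $R$ in the mirror preserves $K$ and $K'$.

A circuit is a finite stack of gates. A particle has a position $z\in\C$ and travels up or down the stack. It crosses a gate unchanged if $z\in C$. It turns back, with the new position $Rz$, if it comes from below and $z\in K$, or if it comes from above and $z\in K'$. In the other cases the motion is undefined.
\end{definition}

Trajectories can be run backwards. Circuits can be translated, dilated, and rotated by $\Gamma$. Complex conjugation exchanges the roles of up and down. If a particle enters a circuit from below at $z$ and comes back out at $z'$, we call $z\mapsto z'$ the response of the circuit.

\subsection{Three constructions}
\begin{lemma}\label{spin}
There are a point $z_1$ with argument $4\alpha$ and two circuits $S_0,S$ which act as follows on a particle going up. Put $g(z)=z_1+\omega^2z$.
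\begin{itemize}
\item Near $0$, the circuit $S_0$ transmits $z$ unchanged if $z$ is above the line $\omega^{-2}\R$, and transmits it as $g(z)$ if it is below.
\item The circuit $S$ transmits $z$ as $g(z)$ near $0$, and unchanged if $|\arg(z-1)|<\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z_1$ be the point with $\arg z_1=4\alpha$ and $\arg(z_1+2)=\alpha$. Then $|z_1|<2$. Each circuit has a lower gate $A$ and an upper gate $B$.

The gate $A$ has direction $\omega$, and its mirror is the perpendicular bisector of $[-2,z_1]$. With the apex on $\omega^3\R$, we have $z_1\in K'_A$, and $0$ lies on the boundary between $C_A$ and $K'_A$. We move the apex slightly along the mirror, so that $0\in C_A$.

The gate $B$ has direction $1$. In $S_0$ its apex is $-1+i\tan\gamma$. Then the boundary between $C_B$ and $K_B$ lies on $\omega^{-2}\R$, and $z_1\in C_B$. In $S$ we raise the apex slightly, so that $0\in K_B$ and $1,z_1\in C_B$.

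A particle of $K_B$ near $0$ crosses $A$ and is reflected by $B$ to a position near $-2$. It is then reflected by $A$ to a position near $z_1$, and it crosses $B$. We have $R_AR_B=g$. Finally $C_A\cap C_B$ contains the sector $|\arg(z-1)|<\alpha$.
\end{proof}

\begin{lemma}\label{flip}
For every small $\varepsilon>0$ there is a circuit whose response, on a fixed neighbourhood of $0$, is
$$I(z)=-\bar z-\varepsilon\quad(\Im z>0),\qquad I(z)=-\bar z\quad(\Im z<0).$$
After a small displacement of the apexes, the response has the same form for a nearby origin and a nearby $\varepsilon$.
\end{lemma}
\begin{proof}
Put two gates above $S_0$. The first has direction $\omega^{-2}$, its mirror passes through $0$, and its apex is the projection of $z_1$ on this mirror. Since $6\alpha<\pi/2$, it has $0\in K$ and $z_1\in C$. The second has direction $1$ and apex $z_1+i$, so $z_1\in K$.

On each side of the line $\omega^{-2}\R$, the particle is reflected in a mirror perpendicular to the image of that line, and then retraces its route. So the response on each side is a reflection preserving that side. This depends only on the directions of the gates, and it persists when the apexes move. Shift the first added gate by $-\frac\varepsilon2\omega^{-2}$, and rotate the circuit by $\omega^2$.
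\end{proof}

\begin{lemma}\label{links}
Divide a finite subset of $\R$ into singletons and pairs of adjacent points. For each class choose an isometry with linear part $z\mapsto-u\bar z$, where $u\in\Gamma$. For a pair $p<p'$ it must send $p$ to $p'$; for a singleton it must be a reflection fixing the point.

Then there is a circuit whose response near each first point $p$ is the chosen isometry, and near $p'$ is its inverse. Nearby isometries with the same linear parts (reflections, for singletons) are obtained by moving the apexes slightly.
\end{lemma}
\begin{proof}
We treat the classes from left to right. The gates used for a class will transmit all the later points unchanged.

For a singleton, apply $n$ very small copies of $S$, each centred at the current position of the point. Then use a gate of direction $1$ whose apex is just above this position. The response is a reflection with linear part $-\omega^{-4n}\bar z$.

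For a pair, apply $n-1$ very small copies of $S$ to $p$. Then apply one more copy, scaled so that the new position $p''$ satisfies $\arg(p'-p'')=-\alpha$. In the coordinates of this copy, $p'$ is near $2+2\Re z_1>1$, so $p'$ and the later points are transmitted. Finish with a gate of direction $\omega^{-1}$ whose mirror exchanges $p''$ and $p'$. Choose its apex so that $p'$ is in $K$ and very near $C$. The later points are then in $C$, because $\alpha<\gamma$. The response sends $p$ to $p'$, with linear part $-\omega^{-2n-2}\bar z$.

In both cases we can choose $n\ge1$ to obtain the required $u$. For the last claim, move the final mirror of a singleton, or translate a copy of $S$. Translating $S$ by $v$ adds $(1-\omega^2)v$ to $g$.
\end{proof}

\subsection{A torus translation in a circuit}
\begin{proposition}\label{circuit}
There is a circuit with the following property, which persists under small displacements of the apexes. On some parallelogram, a return map is $(x,y)\mapsto(\varrho x,\varrho y)$ with $a/b$ irrational. The return times and the positions are bounded, and the route through the gates determines the signs of $x$ and $y$.
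\end{proposition}
\begin{proof}
Take $E=Q_m\cdots Q_1$ from Proposition \ref{torus}, and let $Q_j$ be the slip along $a_j+e_j\R$. Put $Mz=-\bar z$ and
$$\varphi_j(z)=P_j+\varepsilon(z-a_j)/e_j,\qquad P_j=(-1)^{j-1}j\delta.$$
Here $\delta$ is so small that the points $\pm P_j$ lie in the neighbourhood of Lemma \ref{flip}, and $\varepsilon$ is much smaller. Then $I\varphi_j=M\varphi_jQ_j$ on a fixed large disc containing all the sets used in Proposition \ref{torus}.

The points $-P_j$ and $P_{j+1}$ are adjacent among the $\pm P_i$. By Lemma \ref{links}, turned upside down, there is a circuit whose response $J$ to particles coming from above makes the exchanges
$$M\varphi_j(z)\leftrightarrow\varphi_{j+1}(z),\quad\varphi_1(z)\leftrightarrow\varphi_1(M_0z),\quad M\varphi_m(z)\leftrightarrow M\varphi_m(M_1z).$$
Put the circuit of $I$ above that of $J$. A particle between them undergoes $I$ and $J$ alternately. Starting from $\varphi_1(z)$, it reaches $M\varphi_m(Ez)$, then $M\varphi_m(M_1Ez)$, and it returns at $\varphi_1(\Theta z)$.

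Now displace the apexes. By Lemma \ref{flip}, $I$ keeps its form, with a new $\varepsilon$ and a new reflection $M$. The branches of $J$ keep their linear parts, and the two end branches remain reflections, since they are involutions. Define $\varphi_1$ with the new $\varepsilon$, and put $\varphi_{j+1}=JM\varphi_j$. In these coordinates the return map is again $\Theta$, with slightly translated lines and axes. Proposition \ref{torus} applies.

Finally, the two sides of the line of $Q_1$ take different routes in $S_0$.
\end{proof}

\section{Proof of Theorem \ref{thsuper}}\label{secfin}
\begin{proposition}\label{embed}
Fix a circuit, a bounded set of positions and a tolerance. For every $k$ in an infinite arithmetic progression, the outer billiard contains a circuit with the same directions, and with the same apexes up to this tolerance.

More precisely, each trajectory of the new circuit which stays in the bounded set is an orbit of the outer billiard modulo rotation. The route through the gates and the coding in $L'$ determine each other, and all the letters are $k/4+O(1)$.
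\end{proposition}

We prove this in the next three subsections. We take $k=N$ divisible by $100$, and we put $\tau=\tan\gamma$.

\subsection{Dynamics near a quarter turn}
Write a point of the cone of the vertex $1$ as $1-iw$, with $w\in\Sigma=\{|\arg w|<\theta/2\}$. Modulo rotation, the letter $j$ acts by
$$w\mapsto t-e^{-ij\theta}(w-t),\qquad t=\tan(j\theta/2).$$
Since the cones are disjoint, the next letter is the unique $j$ for which this image is in $\Sigma$.

We use the letters $j=N/4+J_l$, where $J_l=J+l$ and $0\le l\le L+1$. We call $l$ the level. Let $A_l$ and $t_l$ be the corresponding map and centre, and let $r_l=t_l\sin(\theta/2)$. In the coordinate $v=(w-t_l)/r_l$,
$$A_lv=ie^{-iJ_l\theta}v,\qquad\Sigma=\{\Im(ve^{-i\theta/2})<1,\ \Im(ve^{i\theta/2})>-1\}.$$
The integer $L$ will be fixed first. In all limits below, $N\to\infty$ and then $J\to\infty$.

Expanding the tangent gives
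$$b_l:=t_l+r_l(1+i\tau)=t_{l+1}+r_{l+1}(-1+i\tau)+O(\theta^2),$$
with a constant independent of $J$. Near $b_l$ we use the coordinate $\xi=2(w-b_l)/(J\theta^2)$, which will stay bounded.

Say that $w$ is in the link $l$ if $A_l^{-1}w\in\Sigma$ and $A_{l+1}w\in\Sigma$. In the coordinates $v$ of the levels $l$ and $l+1$ respectively, these conditions read
\begin{equation}\label{link}
\Re\big(ve^{i(J_l+1/2)\theta}\big)<1,\qquad\Re\big(ve^{-i(J_{l+1}-1/2)\theta}\big)>-1.
\end{equation}
In the limit they become $\Re\xi<\tau$ and $\Re\xi>-\tau$. At a point $w$ of the link, the orbit goes from level $l$ to level $l+1$. At $\bar w$ it goes from level $l+1$ to level $l$, because conjugation preserves $\Sigma$ and inverts each $A_l$. We regard these two states as a particle at position $w$, going up or going down.

Put $H=(\frac\pi2-2\gamma)/\theta=9N/100$. Suppose that for $1\le l\le L$ we have integers with
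\begin{equation}\label{arith}
n_lJ_l=H-1-\eta_l,\qquad n_l\equiv3\pmod4,\qquad\eta_l/J\to x_l\in\R.
\end{equation}
Define $U_l=A_l^{n_l}$ and $R_lw=\overline{A_l^{n_l+2}w}$. At level $l$ we consider four moves.
\begin{itemize}
\item Crossing upwards by $U_l$, or downwards by $U_l^{-1}$, in $n_l$ steps.
\item Turning back from below by $R_l$, in $n_l+2$ steps.
\item Turning back from above by $U_lR_lU_l^{-1}:w\mapsto A_l^{n_l-2}\bar w$, in $n_l-2$ steps.
\end{itemize}

\begin{lemma}\label{legal}
Each of these moves is a piece of orbit, provided that its initial and final positions lie in their links.
\end{lemma}
\begin{proof}
Let $n$ be the odd number of steps. The points are $v_j=\pm i^j|v|e^{i\chi_j}$ for $0\le j\le n$, where $\chi_j=\chi_0-jJ_l\theta$. The angle $\chi_j$ decreases from about $\pi-\gamma$ to about $\frac\pi2+\gamma$, and $\gamma'=\arccos(1/|v|)$ is near $\gamma<\frac\pi4$.

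For odd $j$, the condition $v_j\in\Sigma$ has the form $\chi_j<\pi-\gamma'\pm\theta/2$. For even $j$, it has the form $\chi_j>\frac\pi2+\gamma'\pm\theta/2$. So all these conditions follow from those for $j=1$ and $j=n-1$, which are link conditions.
\end{proof}

Put $\mu=-e^{2i\gamma}$ and $\nu=i-\tau=ie^{i\gamma}/\cos\gamma$. By \eqref{arith}, the linear part of $U_l$ is exactly $\mu e^{i(1+\eta_l)\theta}$. In the limit, $U_l$ goes from the link $l-1$ to the link $l$ by
\begin{equation}\label{lim}
\xi\mapsto\mu\xi+x_l\nu.
\end{equation}

\begin{lemma}\label{gate}
Let $\xi_*$ be defined by $\Re\xi_*=\Re(\mu\xi_*)=-\tau$. Suppose that $\eta_l=0$, and identify the links $l-1$ and $l$ by $U_l$. Within distance $\tau$ of $\xi_*$, the level $l$ then acts as a gate. Its apex tends to $\xi_*$, and its direction is exactly $ie^{-i\gamma}e^{i(J_l-1/2)\theta}$.
\end{lemma}
\begin{proof}
In this region only the second condition of \eqref{link} matters, for both links. It defines two half-planes $H_-$ and $H_+$, which tend to $\Re\xi>-\tau$ and $\Re(\mu\xi)>-\tau$.

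We have $R_lw\in H_-$ if and only if $A_l(U_lw)\in\Sigma$. We have $w\in H_+$ if and only if $A_{l+1}(U_lw)\in\Sigma$. These conditions describe the two sides of the line between two adjacent cones. So $R_lH_-$ is exactly the half-plane opposite to $H_+$.

By Lemma \ref{legal}, the level transmits $C=H_-\cap H_+$. It reflects $K=H_-\cap R_lH_-$ from below, and $K'=H_+\cap R_lH_+$ from above. The inner normal of $H_-$ has argument $(J_l-\frac12)\theta$. Since $\eta_l=0$, the axis of $R_l$ has argument $-\gamma+(J_l-\frac12)\theta$. The three sectors are therefore those of a gate with the stated direction.
\end{proof}

\subsection{Placing the gates}
\begin{lemma}\label{steer}
Let $\xi,\xi'\in\C$. For every large $n$ there are real numbers $x_1,\dots,x_n$ with sum zero such that the sequence $\xi_0=\xi$, $\xi_j=\mu\xi_{j-1}+x_j\nu$ satisfies $\xi_n=\xi'$ and $|\Re\xi_j|\le\tau/2$ for $0<j<n$.
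\end{lemma}
\begin{proof}
Use the coordinates $y_j=\Re\xi_j$ and $E_j=\Re(e^{-i\gamma}\xi_j)$. The recurrence is equivalent to
$$E_j=E_{j-1}-2y_{j-1}\cos\gamma,\qquad\tau x_j=2E_j\cos\gamma+y_{j-1}-y_j.$$
So $y_1,\dots,y_{n-1}$ can be chosen freely. The two requirements prescribe $\sum_{0<j<n}y_j=O(1)$ and $\sum_{0<j<n}(n-j)y_j=O(n)$. They have a solution which is affine in $j$ and of size $O(1/n)$.
\end{proof}

Dilate the given circuit so that its apexes and the given bounded set together have diameter less than $\tau/4$. Let its gates be $(X_a,u_a)$, from bottom to top. We place them at levels $1=l_1<l_2<\dots$, and we let $L$ be the last of these levels. We may assume that there are at least two gates. We put $x_l=0$ at the levels $l_a$.

Identify the plane of the circuit with the link $0$ by the direct isometry which sends $X_1$ to $\xi_*$ and $u_1$ to $ie^{-i\gamma}$. Transport this identification to the other links by \eqref{lim}.

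Suppose that the gate $a$ is in place. Since $\mu^{24}=\omega^{-4}$ generates $\Gamma$, we can choose for $l_{a+1}-l_a$ a large multiple of $24$ with $\mu^{l_{a+1}-l_a}=u_a/u_{a+1}$. Choose the $x_l$ at the intermediate levels by Lemma \ref{steer}, applied to the image of $X_{a+1}$ with target $\xi_*$. This puts the gate $a+1$ in place. In every link which is not adjacent to a gate, the bounded set lies in $|\Re\xi|<3\tau/4$.

We now pass from the limit to the true system. Suppose that, besides \eqref{arith}, we have the exact equalities
\begin{equation}\label{exact}
\eta_{l_a}=0,\qquad\sum_{l_a\le l<l_{a+1}}\eta_l=0.
\end{equation}
Rotate the initial identification by $(J_1-\frac12)\theta$, and transport it by the true maps $U_l$. Between the gates $a$ and $a+1$ it gains the additional angle
$$\sum_{l_a\le l<l_{a+1}}(1+\eta_l)\theta=(J_{l_{a+1}}-J_{l_a})\theta.$$
By Lemma \ref{gate}, every gate then has exactly the direction $u_a$, and its apex tends to $X_a$. By Lemma \ref{legal}, the other levels transmit the particles. A particle which crosses a gate and one which turns back have runs of different lengths at that level, so the route and the coding determine each other.

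\subsection{Choice of the number of sides}
It remains to satisfy \eqref{arith} and \eqref{exact}. Put $D=4\,L!$. Choose an integer $g\equiv-1\pmod{36}$ which is divisible by every divisor of $D$ prime to $6$. Let $J$ be a large multiple of $D^2$.

We choose integers $\eta_l=x_lJ+O(1)$ satisfying \eqref{exact} and
$$\eta_l\equiv g+l\pmod{4l}.$$
This is possible for the following reasons. At a gate we have $l\equiv1\pmod{24}$, so $4l$ divides $g+l$ and we can take $\eta_l=0$. At the other levels, first take any $\eta_l=x_lJ+O(1)$ in the right class. Each sum in \eqref{exact} is then bounded, because the $x_l$ have sum zero. It is a multiple of $4$, because its number of terms is a multiple of $8$. We cancel it by adding bounded multiples of $4l$ and $4(l+1)$ at two consecutive intermediate levels.

Write $J_l=l\,d_l$. The integers $d_l=1+J/l$ are congruent to $1$ modulo $D$. They are pairwise coprime, since a common prime factor of $d_l$ and $d_{l'}$ would divide $l-l'$, hence $D$. By the Chinese remainder theorem, the conditions
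$$H-1\equiv g\pmod D,\qquad H-1\equiv\eta_l\pmod{d_l}\quad(1\le l\le L)$$
define an arithmetic progression of multiples $H$ of $36$. They imply $H-1-\eta_l\equiv-J_l\pmod{4J_l}$, which is \eqref{arith}.

Fix $J$ large enough for the given tolerance. Then $k=100H/9$ works for all large $H$ in the progression. This proves Proposition \ref{embed}. \qed

\subsection{End of the proof}
Apply Proposition \ref{embed} to the circuit of Proposition \ref{circuit}, and fix $k$ in the progression. Since $a/b$ is irrational, the rotation $\varrho$ has $t+1$ sign sequences of length $t$. So the product of two copies of $\varrho$ has $(t+1)^2$, each realized on a set of positive area. They give $(t+1)^2$ distinct words of $L'$ of length $Ct$, for a constant $C$.

The letters of these words are near $k/4$. In Theorem \ref{thlang}, they therefore come from admissible sequences with values $0$ and $1$. As in the proof of Proposition \ref{count}, this gives $2q(NCt+1)\ge(t+1)^2$. Since $q$ is nondecreasing, we get $q(t)\ge ct^2$ for some $c>0$. The main term of Proposition \ref{count} is then at least $c'\log n$, and so $p(n)\ge c_k\,n^2\log n$. \qed

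\end{document}
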